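\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.05in]{geometry}
\usepackage{microtype}
\usepackage{xcolor}
\usepackage[colorlinks=true,linkcolor=blue!55!black,citecolor=blue!55!black,urlcolor=blue!60!black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}

\title[A barrier for a thermo-diffusive system]
{A barrier proof of uniform bounds for a thermo-diffusive system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35K57, 35B45, 35B50}
\keywords{thermo-diffusive system, uniform bound, superexponential growth,
maximum principle}

\begin{document}

\begin{abstract}
We give a short proof of Wang's time-uniform temperature bound for a
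thermo-diffusive system on $\R^d$, in its full range of superexponential
reaction rates. An explicit barrier bounds the temperature by the heat
released in a recent time window, and H\"older's inequality bounds that
heat. The proof uses no singular integrals, parabolic BMO, fuel-loss
estimate, or hot--cold iteration.
\end{abstract}

\maketitle

\section{Introduction and main result}

We study a fuel concentration $u\ge0$ and a temperature $v\ge0$ governed by
\begin{equation}\label{eq:system}
 \begin{aligned}
 u_t&=\nu\Delta u-q,\\
 v_t&=\kappa\Delta v+q,\qquad q=ug(v),
 \end{aligned}
 \qquad (t,x)\in(0,\infty)\times\R^d,
\end{equation}
with diffusivities $\nu,\kappa>0$. The standing hypotheses on the data and
on the reaction rate are
\begin{gather}
 0\le u_0,v_0\le K,\qquad K\ge1,\label{eq:data}\\
 g\in C^1([0,\infty)),\qquad g\ge0,\qquad
 \liminf_{s\to\infty}g(s)>0.\label{eq:g}
\end{gather}
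For $a,t>0$ write
\[
 G_a(t,x)=(4\pi at)^{-d/2}e^{-|x|^2/(4at)},\qquad
 S_a(t)=e^{at\Delta},\qquad
 (G_a*f)(t)=\int_0^tS_a(s)f(t-s)\,ds.
\]
A mild solution of \eqref{eq:system} is a solution of
\begin{equation}\label{eq:duhamel}
 u=S_\nu(t)u_0-G_\nu*q,\qquad v=S_\kappa(t)v_0+G_\kappa*q.
\end{equation}
The first identity gives $G_\nu*q\le K$, and the problem is to bound
$G_\kappa*q$. When $\kappa\le\nu$, the inequality
$G_\kappa\le(\nu/\kappa)^{d/2}G_\nu$ does this at once, as observed by
Martin and Pierre \cite{MP92}. When $\nu<\kappa$, no multiple of $G_\nu$
dominates $G_\kappa$.

In the latter regime, Collet and Xin \cite{CX96} showed that the temperature
grows at most like $\log\log t$ for power-law rates, and Herrero, Lacey, and
Vel\'azquez \cite{HLV98} obtained global solutions for exponential rates.
La, Roquejoffre, and Ryzhik \cite{LRR24} proved a bound independent of time
for subexponential rates, under extra positivity conditions on $g$ and on
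the data. Leontev and Ryzhik \cite{LR26} dispensed with those conditions.
Wang \cite[Theorem~1.1]{Wan26} then reached every growth exponent below
\[
 \rho_*:=\frac{\kappa}{\kappa-\nu}>1.
\]
Our purpose is to give an elementary proof of that theorem.

\begin{theorem}[Wang's uniform bound]\label{thm:main}
Suppose that $d\ge1$, that $0<\nu<\kappa$, that \eqref{eq:data} and
\eqref{eq:g} hold, and that
\begin{equation}\label{eq:growth}
 g(s)\le c_2\exp(Zs^\rho),\qquad s\ge0,
\end{equation}
for some $c_2,Z>0$ and $0<\rho<\rho_*$. Take any $\vartheta>0$ with
$h_\vartheta:=\inf_{s>\vartheta}g(s)>0$. Among mild solutions bounded on
compact time intervals, \eqref{eq:system} has exactly one nonnegative global
solution. It is classical for $t>0$ and satisfies
\[
 \sup_{t\ge0,\,x\in\R^d}v(t,x)
 \le C(d,\nu,\kappa,K,c_2,Z,\rho,\vartheta,h_\vartheta)<\infty.
\]
\end{theorem}

The exponent $\rho_*$ cannot be raised in general: for $d=1$ and
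$\kappa/\nu$ close to one, the preprint \cite{Wan26b} constructs blowup for
every $\rho>\rho_*$. That work also cites a preprint of Gerstner
\cite{Ger26} on a sharp growth criterion, which we have not been able to
consult.

The proof in \cite{Wan26} has a local part and a large-time part. The first
uses a cone decomposition, parabolic Calder\'on--Zygmund theory, the
John--Nirenberg inequality, and an interior $L^p$ estimate. The second,
taken from \cite{LR26}, uses a Feynman--Kac estimate of the fuel lost in hot
cylinders and an iteration over hot and cold sets. On bounded convex
domains, Douaifia and Abdelmalek \cite{DA26} reached the same range of
$\rho$ more directly, by interpolating between three heat kernels. They
treat large times through the two-sided bounds of the Neumann kernel by
positive constants, and these have no counterpart on $\R^d$.

We replace the whole large-time part by one comparison. Let
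\begin{equation}\label{eq:recent}
 H_\tau(t):=\int_0^{\min\{t,\tau\}}S_\kappa(s)q(t-s)\,ds
\end{equation}
be the contribution to $v$ of the last $\tau$ units of time. We call it the
recent heat. With $h=h_\vartheta$ and $\tau=d/h$, we show that, for
$t\ge\tau$,
\begin{equation}\label{eq:barrier}
 \bar v(t):=\vartheta+(d+3)K+2H_\tau(t)-2S_\kappa(\tau)u(t-\tau)
            -h\int_0^\tau S_\kappa(s)u(t-s)\,ds
\end{equation}
satisfies $\bar v_t-\kappa\Delta\bar v\ge2q-hu$. The right side is at least
$q$ wherever $v>\vartheta$, so the maximum principle gives $v\le\bar v$.
It remains to bound $H_\tau$, which involves only a time interval of fixed
length. It grows no faster than $(\log\sup q)^\alpha$ for any
$\alpha>1/\rho_*$, and by \eqref{eq:growth} this is sublinear in $\sup v$
when $\alpha<1/\rho$.

Both steps rest on Lemma~\ref{lem:fuel}, a consequence of the Euclidean
Li--Yau inequality \cite{LY86} in its simplest form. The lemma is a
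differential counterpart of the smoothed Martin--Pierre estimate of
\cite{LR26}. The recent heat and the delayed average
$S_\kappa(\tau)u(t-\tau)$ also appear in the Leontev--Ryzhik argument; see
\cite[Section~4]{Wan26}. The three-kernel interpolation in
Proposition~\ref{prop:recent} and the sublinear closing step are those of
\cite[Sections~3--5]{DA26}, with Lemma~\ref{lem:fuel} taking the place of
their dyadic decomposition. To our knowledge the barrier
\eqref{eq:barrier} is new. No result of these papers is used without proof.

Section~2 bounds the recent heat, Section~3 verifies the barrier, and
Section~4 deduces Theorem~\ref{thm:main}.

First we recall the routine local theory. The only quoted ingredient is the
classical regularity of heat potentials (see \cite[Chapter~1]{Fri64} and
\cite[Chapter~IV]{LSU68}). Here $C^{1,2}$ means one continuous derivative
in $t$ and two in $x$.
\begin{itemize}
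\item[(R)] If $f$ is bounded and measurable on $(0,T]\times\R^d$, then
$G_a*f$ is bounded and H\"older continuous on $[0,T]\times\R^d$. If $f$ is
also locally H\"older continuous for $t>0$, then $G_a*f$ is $C^{1,2}$ for
$t>0$ and $(\partial_t-a\Delta)(G_a*f)=f$.
\end{itemize}

\begin{lemma}[Local theory]\label{lem:local}
Under \eqref{eq:data} and \eqref{eq:g}, the system has a unique maximal
nonnegative mild solution that is bounded on compact subintervals of its
lifespan $[0,T_{\max})$. For $t>0$ it is classical and $q$ is locally
H\"older continuous. Moreover $0\le u\le K$, and $T_{\max}=\infty$ if $v$
is bounded on $[0,T_{\max})\times\R^d$.
\end{lemma}

\begin{proof}
Put $g(s)=g(0)$ for $s<0$, so that $ug(v)$ is locally Lipschitz on $\R^2$.
Picard iteration solves \eqref{eq:duhamel} in $L^\infty$ for a time that
depends only on $g$ and a bound for the data, and Gronwall's inequality
gives uniqueness. The solution therefore continues as long as it stays
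bounded. The first half of (R) makes $u,v,q$ locally H\"older continuous
for $t>0$, and the second makes the solution classical. Given
$T<T_{\max}$, take a constant $\lambda\ge g(v)$ on $[0,T]\times\R^d$. Then
$y=e^{\lambda t}u$ solves the linear equation
$y=S_\nu(t)u_0+G_\nu*[(\lambda-g(v))y]$, whose Picard iterates are
nonnegative. Hence $u\ge0$ and $q\ge0$, and \eqref{eq:duhamel} gives
$u\le K$ and $v\ge0$.
\end{proof}

\section{The smoothed fuel and the recent heat}

In this section and the next, $0<\nu<\kappa$, and $(u,v)$ is the solution of
Lemma~\ref{lem:local} restricted to $[0,T]\times\R^d$, where $T<T_{\max}$.
The norm $\|\cdot\|_\infty$ is the supremum over $(0,T]\times\R^d$.

\begin{lemma}[Smoothed fuel inequality]\label{lem:fuel}
Let $b\ge\nu$ and $U(s,t)=S_b(s)u(t)$. Then $U$ is continuous in $(s,t,x)$
for $s>0$ and $0\le t\le T$, and $0\le U\le K$. For $t>0$ it is $C^1$ in
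$(s,t)$ and $C^2$ in $x$, and
\begin{equation}\label{eq:fuel}
 U_t-b\Delta U+S_b(s)q(t)\le\Bigl(1-\frac\nu b\Bigr)\frac d{2s}\,U.
\end{equation}
\end{lemma}

\begin{proof}
The bounds on $U$ are those on $u$. By \eqref{eq:duhamel},
\[
 U(s,t)=e^{(bs+\nu t)\Delta}u_0
        -\int_0^te^{(bs+\nu(t-\sigma))\Delta}q(\sigma)\,d\sigma.
\]
Since $s>0$, none of these kernels is singular. This gives the regularity
and the equation $U_t=\nu\Delta U-S_b(s)q(t)$. The left side of
\eqref{eq:fuel} thus equals $-(b-\nu)\Delta U$. Finally,
\[
 -\Delta G_b(s,x)=\Bigl(\frac d{2bs}-\frac{|x|^2}{4b^2s^2}\Bigr)G_b(s,x)
 \le\frac d{2bs}G_b(s,x),
\]
and convolving with $u(t)\ge0$ gives $-\Delta U\le\frac d{2bs}U$.
\end{proof}

\begin{proposition}[Bound for the recent heat]\label{prop:recent}
Let $1/\rho_*<\alpha<1$. There is $C_\alpha=C(d,\nu,\kappa,\alpha)$ such
that, for all $\tau>0$ and $N\ge0$,
\begin{equation}\label{eq:recentbound}
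 \|H_\tau\|_\infty\le\tau e^{-N}\|q\|_\infty+C_\alpha K(1+dN)^\alpha.
\end{equation}
\end{proposition}

\begin{proof}
Fix $(t,x)\in(0,T]\times\R^d$, and put $r=\min\{t,\tau\}$ and
$\varepsilon=re^{-N}$. For $b\ge\nu$ let
\[
 I_b=\int_\varepsilon^r\int_{\R^d}G_b(s,x-y)\,q(t-s,y)\,dy\,ds.
\]
Then $H_\tau(t,x)\le\tau e^{-N}\|q\|_\infty+I_\kappa$, so it suffices to
bound $I_\kappa$. With $U$ as in Lemma~\ref{lem:fuel}, we have
$U_s=b\Delta U$, and \eqref{eq:fuel} gives
\[
 S_b(s)q(t-s)\le\frac{\mathrm d}{\mathrm ds}\bigl[U(s,t-s)\bigr]
   +\Bigl(1-\frac\nu b\Bigr)\frac{d}{2s}K,\qquad 0<s<t.
\]
Integrating over $(\varepsilon,r)$ and using $0\le U\le K$, we obtain
\begin{equation}\label{eq:Ib}
 I_\nu\le K,\qquad I_b\le K(1+dN)\quad\text{for every }b\ge\nu.
\end{equation}

The condition $\alpha>1/\rho_*$ says that $(1-\alpha)/\nu<1/\kappa$. Hence
there is $b>0$ with
\[
 \frac1\kappa=\frac{1-\alpha}\nu+\frac\alpha b,
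\]
and $b>\kappa$ because $\nu<\kappa$. For this $b$,
\[
 G_\kappa=C_\alpha G_\nu^{1-\alpha}G_b^\alpha,\qquad
 C_\alpha=\bigl(\nu^{1-\alpha}b^\alpha/\kappa\bigr)^{d/2}.
\]
H\"older's inequality for the measure $q(t-s,y)\,dy\,ds$ and \eqref{eq:Ib}
now give
\[
 I_\kappa\le C_\alpha I_\nu^{1-\alpha}I_b^\alpha
 \le C_\alpha K(1+dN)^\alpha.\qedhere
\]
\end{proof}

\section{The delayed barrier}

The next estimate needs no upper bound on the growth of $g$.

\begin{proposition}[The recent heat controls the temperature]
\label{prop:barrier}
Let $\vartheta,h>0$, and suppose that $q\ge hu$ at every point of
$(0,T]\times\R^d$ where $v>\vartheta$. Then, with $\tau=d/h$,
\begin{equation}\label{eq:comparison}
 v\le\vartheta+(d+3)K+2H_\tau\qquad\text{on }(0,T]\times\R^d.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:duhamel},
\begin{equation}\label{eq:early}
 v(t)\le K+H_\tau(t),\qquad 0<t\le\min\{\tau,T\}.
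\end{equation}
So we may assume $T>\tau$ and work on $[\tau,T]\times\R^d$. Set
$P=\partial_t-\kappa\Delta$ and
\[
 w(t)=S_\kappa(\tau)u(t-\tau),\qquad
 J(t)=\int_0^\tau S_\kappa(s)u(t-s)\,ds.
\]
The barrier \eqref{eq:barrier} is $\bar v=\vartheta+(d+3)K+2H_\tau-2w-hJ$.
Since $0\le w\le K$ and $0\le hJ\le h\tau K=dK$,
\begin{equation}\label{eq:sandwich}
 \vartheta+K+2H_\tau\le\bar v\le\vartheta+(d+3)K+2H_\tau.
\end{equation}
It is therefore enough to prove $v\le\bar v$.

For $f=q$ or $f=u$ we have
\[
 \int_0^\tau S_\kappa(s)f(t-s)\,ds
 =(G_\kappa*f)(t)-\int_0^{t-\tau}S_\kappa(t-\sigma)f(\sigma)\,d\sigma.
\]
The first term on the right is covered by (R). The second has a nonsingular
kernel and can be differentiated directly. Thus $H_\tau$ and $J$ are bounded
and continuous for $t\ge\tau$ and $C^{1,2}$ for $t>\tau$, with
\begin{equation}\label{eq:PH}
 PH_\tau=q-S_\kappa(\tau)q(t-\tau),\qquad PJ=u-w.
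\end{equation}
Lemma~\ref{lem:fuel} with $b=\kappa$ and $s=\tau=d/h$ gives the same
regularity for $w$, and
\begin{equation}\label{eq:Pw}
 Pw\le\frac h2\,w-S_\kappa(\tau)q(t-\tau).
\end{equation}
When \eqref{eq:PH} and \eqref{eq:Pw} are combined, all delayed terms cancel:
\begin{equation}\label{eq:super}
 P\bar v=2P(H_\tau-w)-hPJ\ge(2q-hw)-h(u-w)=2q-hu.
\end{equation}

Let $z=v-\bar v$. By \eqref{eq:early} and \eqref{eq:sandwich},
$z(\tau,\cdot)\le0$. At a point where $z>0$, we have $v>\vartheta$ by
\eqref{eq:sandwich}, and so \eqref{eq:super} gives
\begin{equation}\label{eq:sub}
 Pz\le hu-q\le0.
\end{equation}
Suppose that $z$ is positive somewhere. As $z$ is bounded, for small
$\eta>0$ the function
\[
 z-\eta\bigl(|x|^2+(2d\kappa+1)t\bigr)
\]
attains a positive maximum over $[\tau,T]\times\R^d$, necessarily at a time
$t>\tau$. At that point $z>0$ and $Pz-\eta\ge0$, which contradicts
\eqref{eq:sub}. Hence $v\le\bar v$.
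\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\rho_*>\max\{1,\rho\}$, we can fix $\alpha$ with
$1/\rho_*<\alpha<\min\{1,1/\rho\}$. Let $T<T_{\max}$, and let $M<\infty$ be
the supremum of $v$ over $(0,T]\times\R^d$. By \eqref{eq:growth},
$\|q\|_\infty\le c_2Ke^{ZM^\rho}$. Apply Propositions~\ref{prop:barrier}
and~\ref{prop:recent} with
\[
 h=h_\vartheta,\qquad \tau=d/h_\vartheta,\qquad N=ZM^\rho.
\]
The result is
\begin{equation}\label{eq:closing}
 M\le\vartheta+(d+3)K+\frac{2dc_2K}{h_\vartheta}
      +2C_\alpha K(1+dZM^\rho)^\alpha
 \le A+BM^{\alpha\rho},
\end{equation}
where
\[
 A=\vartheta+\Bigl(d+3+\frac{2dc_2}{h_\vartheta}+2C_\alpha\Bigr)K,
 \qquad B=2C_\alpha K(dZ)^\alpha.
\]
Because $\alpha\rho<1$, it follows that
\[
 M\le C:=\max\bigl\{2A,\,(2B)^{1/(1-\alpha\rho)}\bigr\}.
\]
Also $v_0\le K\le C$. The constant $C$ involves only the parameters listed
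in the theorem, and in particular not $T$. So $v\le C$ on the whole
lifespan, and Lemma~\ref{lem:local} gives $T_{\max}=\infty$, together with
uniqueness and regularity.
\end{proof}

\begin{remark}[Decaying rates]
The same proof allows the condition $\liminf_{s\to\infty}g(s)>0$ to be
weakened to $g(s)\ge c_1\exp(-Zs^\rho)$ for $s>\vartheta$, with $c_1>0$.
That condition was used only to choose $h$. Take instead
$h=c_1e^{-ZM^\rho}$, $\tau=d/h$, and $N=2ZM^\rho$. The hypothesis of
Proposition~\ref{prop:barrier} holds on $(0,T]\times\R^d$, and
$\tau e^{-N}\|q\|_\infty\le dc_2K/c_1$. Hence \eqref{eq:closing} is valid
with $c_1$ and $2Z$ in place of $h_\vartheta$ and $Z$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{CX96}
P.~Collet and J.~Xin,
\emph{Global existence and large time asymptotic bounds of $L^\infty$
solutions of thermal diffusive combustion systems on $\R^n$},
Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{23} (1996), 625--642.

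\bibitem{DA26}
R.~Douaifia and S.~Abdelmalek,
\emph{Global existence and uniform bounds for reaction--diffusion systems
with super-exponential nonlinearities on bounded domains},
preprint, arXiv:2612.17022.

\bibitem{Fri64}
A.~Friedman,
\emph{Partial Differential Equations of Parabolic Type},
Prentice-Hall, Englewood Cliffs, NJ, 1964.

\bibitem{Ger26}
Gerstner,
\emph{A sharp growth criterion for boundedness in a conservative
reaction-diffusion system},
preprint, Hexagon 2612.03890v2 (2026), as cited in \cite{Wan26b}.

\bibitem{HLV98}
M.~A. Herrero, A.~A. Lacey, and J.~J.~L. Vel\'azquez,
\emph{Global existence for reaction-diffusion systems modelling ignition},
Arch. Ration. Mech. Anal. \textbf{142} (1998), 219--251.

\bibitem{LRR24}
J.~La, J.-M. Roquejoffre, and L.~Ryzhik,
\emph{A uniform bound for solutions to a thermo-diffusive system},
Arch. Ration. Mech. Anal. (2024); arXiv:2204.10351.

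\bibitem{LSU68}
O.~A. Lady\v{z}enskaja, V.~A. Solonnikov, and N.~N. Ural'ceva,
\emph{Linear and Quasi-linear Equations of Parabolic Type},
Transl. Math. Monogr., vol.~23, Amer. Math. Soc., Providence, RI, 1968.

\bibitem{LR26}
Leontev and Ryzhik,
\emph{On the uniform bound of solutions to a thermo-diffusive system},
preprint, arXiv:2608.19111.

\bibitem{LY86}
P.~Li and S.-T. Yau,
\emph{On the parabolic kernel of the Schr\"odinger operator},
Acta Math. \textbf{156} (1986), 153--201.

\bibitem{MP92}
R.~H. Martin and M.~Pierre,
\emph{Nonlinear reaction-diffusion systems},
in Nonlinear Equations in the Applied Sciences, Math. Sci. Engrg.,
vol.~185, Academic Press, 1992, pp.~363--398.

\bibitem{Wan26}
W.~Wang,
\emph{Uniform bounds for a thermo-diffusive system beyond exponential
growth}, preprint, arXiv:2609.06741.

\bibitem{Wan26b}
W.~Wang,
\emph{Blowup profiles for a thermo-diffusive system},
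preprint, arXiv:2612.47828.

\end{thebibliography}

\end{document}
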